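\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ch}{\operatorname{ch}}
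\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Recovering proper Lie groupoids from their orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which diffeomorphisms between orbit spaces come from Morita equivalences, for proper Lie groupoids whose isotropy is generically trivial and abelian in codimension one. Once the evident data along the boundary are matched, the only obstruction is one sign for each stratum modelled on the quaternionic Hopf fibration, and the lift is unique. We apply this to two questions of Gorodski and Lytchak. Boundary in the orbit space of a representation of a connected group forces a reduction unless a slice $\HH$ or $\HH^2$ occurs, and reduced representations with isometric orbit spaces need not be orbit equivalent.
\end{abstract}

\maketitle

\section{Introduction}

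The orbit space of a proper Lie groupoid carries a sheaf of smooth functions and a stratification, and both depend only on the stack presented by the groupoid \cite{CM}. How much of the stack do they remember? Building on Schwarz's lifting theorem \cite{S80}, de Melo, Herrera-Carmona and Valencia \cite{MHV} lift stratified vector fields and isotopies from the orbit space to the groupoid. They also suggest that diffeomorphisms between orbit spaces should arise from normally transverse morphisms of groupoids \cite[Sec.~4]{MHV}. Flows do not reach this question, since they cannot compare two different groupoids or leave the identity component of the diffeomorphism group.

Several cases are known. Effective orbifolds are determined by their smooth orbit spaces \cite{St,Wa}, and linear circle actions are studied in \cite{CDGMW}. Kuttler \cite{Ku} and Schwarz \cite{S14} lift automorphisms of quotients for tori, for representations containing the adjoint one, and for most classical representations, under largeness hypotheses which exclude boundary. Schwarz also exhibits automorphisms that do not lift. On the metric side, Mendes \cite{Me} lifts the identity component of the isometry group of a linear orbit space, while Gorodski and Lytchak \cite{GL} ask whether a reduced representation is determined by its orbit space.

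Our purpose is to give a necessary and sufficient condition for lifting. We need some terminology. Let $\cG$ be a proper Lie groupoid with orbit space $X$. The \textbf{boundary} of $X$ is the closure of the union of its strata of codimension one. We call $\cG$ \textbf{mild} if its isotropy groups are trivial over the open strata and abelian over the strata of codimension one. Examples are effective orbifolds, effective torus actions, and all groupoids with faithful normal representations whose orbit space has no boundary.

In a mild groupoid, a stratum $\Sigma$ of codimension one has isotropy $\Z_2$ or $S^1$. In the second case we call it \textbf{circular}, and the orientations of the isotropy circles form a double cover of $\Sigma$. A \textbf{marked diffeomorphism} between orbit spaces of mild groupoids is a diffeomorphism which matches the circular strata, and the strata of codimension two with isotropy $\OO(2)$, together with an isomorphism of these double covers. Every Morita equivalence induces a marked diffeomorphism, of which it is called a \textbf{lift}. If neither groupoid has circular strata, a marked diffeomorphism is just a diffeomorphism.

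Finally, let $K$ be the isotropy group at a point of $X$, and write its normal representation as $V^K\oplus N$. The point is a \textbf{Hopf point} if $[K^0,K^0]\cong\Sp(1)$ and this group acts on $N\cong\HH^2$ by scalar multiplication. Hopf points fill strata of codimension three, four or five.

\begin{theorem*}[A]
Let $\cG$ and $\cH$ be mild proper Lie groupoids, and let $\phi:X\to Y$ be a marked diffeomorphism between their orbit spaces. Then:
\begin{enumerate}
\item $\phi$ maps Hopf points to Hopf points, and it has a well-defined sign $\pm1$ along each Hopf stratum;
\item $\phi$ lifts to a Morita equivalence if and only if all its signs are $+1$;
\item the lift is unique up to a unique isomorphism.
\end{enumerate}
\end{theorem*}

The sign is a topological degree, defined at the end of Section \ref{S:2}. For instance, a Hopf stratum of codimension five has a canonical co-orientation, and the sign records whether $\phi$ preserves it. Thus all obstructions live in codimension at most five, whatever the deeper isotropy groups are. In particular, a mild stack without circular strata is determined by its smooth orbit space and one sign per Hopf stratum. We do not treat groupoids that are not mild, and Remark \ref{R:sharp} shows that the theorem fails for them.

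Theorem (A) has content even when $\phi$ is the identity, because the marking can be reversed. Recall from \cite{GL} that a representation is \textbf{reduced} if no representation of a group of smaller dimension has an isometric orbit space. A faithful representation with non-trivial principal isotropy is not reduced, and a non-reduced representation has boundary in its orbit space. Gorodski and Lytchak ask for converses \cite[Question~1.4]{GL}. For simple groups, the representations with boundary are classified in \cite{GKW}. The next result concerns all connected groups. The \textbf{index} of a simple ideal of $\mathfrak k$ on $V$ is the ratio of the trace form of $V$ to the Killing form.

\begin{theorem*}[B]
Let $K\subset\OO(V)$ be a compact connected group such that $V/K$ has boundary. Then at least one of the following holds:
\begin{enumerate}
\item $K$ has the same orbits as a compact subgroup of $\OO(V)$ with non-trivial principal isotropy, so that $V$ is not reduced;
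\item for some $v\in V$ we have $[K_v^0,K_v^0]\cong\Sp(1)$, and the non-trivial part of the slice representation is $\HH$ or $\HH^2$.
\end{enumerate}
The second case cannot occur if every simple ideal of $\mathfrak k$ has index greater than one.
\end{theorem*}

Our last result describes the isometries between linear orbit spaces without boundary. It answers the uniqueness question \cite[Question~1.2]{GL} in the negative.

\begin{theorem*}[C]
Let $K\subset\OO(V)$ and $L\subset\OO(W)$ be compact, and suppose that $V/K$ has no boundary. An isometry $V/K\to W/L$ preserving the origins is induced by a linear isometry conjugating $K$ to $L$ if and only if all its signs are $+1$. Moreover, $\SU(3)\times\UU(1)$ and $\UU(3)$ have faithful reduced representations on $\R^{18}$ which have isometric orbit spaces and are not orbit equivalent.
\end{theorem*}

As in \cite{Ku,S14}, we reduce to a graded isomorphism between rings of invariants, pull the principal bundle of one complexified representation back to the other, and try to trivialize it. Compactness of the groups makes the associated sheaves on projective space semistable. Comparing the two tangent complexes in degree three then shows that their second Chern character vanishes, provided that a projective three-space avoids the null cone. A theorem of Simpson \cite{Si} gives triviality. The few representations with a larger null cone produce the signs.

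Section \ref{S:2} contains the local theory of mild groupoids, including uniqueness of lifts. Section \ref{S:3} treats graded isomorphisms, and its Proposition \ref{P:key} is the main step. The three theorems are deduced in Section \ref{S:4}.

\section{Mild groupoids}\label{S:2}

In this section we reduce the lifting problem to representations and prove that lifts are unique. By the linearization theorem \cite{CS}, every $x\in X$ has a neighborhood over which $\cG$ is Morita equivalent to $K\ltimes V$, where $V$ is the normal representation of the isotropy group $K$. We call $(V,K)$ a \textbf{chart} at $x$. Writing $V=V^K\oplus N$, the stratum of $x$ corresponds to $V^K$, and the \textbf{codimension} of $x$ is $\dim N/K$. All points of the chart outside $V^K$ have smaller codimension. A representation is mild if its action groupoid is. It is then faithful, and its slice representations are mild.

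A Morita equivalence between charts $(V,K)$ and $(W,L)$ which matches the origins is given, near the origin, by an isomorphism $\sigma:K\to L$ and a $\sigma$-equivariant germ of diffeomorphism $F:V\to W$. To see this, take a slice for the action of $K\times L$ on the bibundle. We write $\overline F$ for the induced germ on orbit spaces.

We shall use the following facts. Smooth invariant functions on $V$ are smooth functions of the polynomial invariants \cite{S75}. The same holds for real analytic germs, and an equivariant analytic germ is a combination of equivariant polynomial maps with invariant analytic coefficients \cite{Lu76,S80}. Schwarz's lifting theorem \cite{S80} says that every strata preserving smooth vector field on the orbit space of a compact group action is induced by an invariant vector field.

A diffeomorphism $V/K\to W/L$ is \textbf{graded} if it comes from an isomorphism of graded algebras $\R[W]^L\to\R[V]^K$. A germ of diffeomorphism is \textbf{analytic} if it and its inverse pull polynomial invariants back to real analytic functions. The following is a version of the deformation used in \cite{S14}, valid for all representations.

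\begin{lemma}\label{L:graded}
Diffeomorphisms between orbit spaces preserve the strata. Let $V=V^K\oplus N$ and $W=W^L\oplus N'$, and let $\phi:(V/K,0)\to(W/L,0)$ be a germ of diffeomorphism. There is a $K$-equivariant germ of diffeomorphism $F$ of $(V,0)$ such that
$$\phi\circ\overline F=A\times\psi,$$
where $A:V^K\to W^L$ is a linear isomorphism and $\psi:N/K\to N'/L$ is graded. If $\phi$ is analytic, then $F$ can be chosen analytic.
\end{lemma}

\begin{proof}
Denote by $n$ and $n'$ the components in $N$ and $N'$. Along a smooth curve through the origin of $V/K$, the function $|n|^2$ is smooth and non-negative, hence $O(t^2)$. As $N$ has no linear invariants, all its invariants of positive degree are $O(t^2)$. So the velocities of smooth curves through the origin form exactly $V^K$. The dimension of the stratum through a point is therefore a diffeomorphism invariant, and the strata are the components of its level sets.

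The function $|n'|^2\circ\phi$ is smooth, non-negative and zero on $V^K$, so it is $O(|n|^2)$. Hence $p\circ\phi=O(|n|^d)$ for each homogeneous invariant $p$ of degree $d$ on $N'$. It follows that $\phi_t(x)=t^{-1}\phi(tx)$ extends smoothly to $t=0$, and that $\phi_0=A\times\psi$ with $A$ linear and $\psi$ given by a homomorphism of graded algebras. The same applies to $\phi^{-1}$. Thus $(t,x)\mapsto(t,\phi_t(x))$ is a diffeomorphism between neighborhoods of $[0,1]\times\{0\}$.

Pull $\partial_t$ back by this diffeomorphism and lift it to an invariant vector field. Its flow gives equivariant germs $F_t$ with $\phi_t\circ\overline{F_t}=\phi_0$, and we take $F=F_1$. In the analytic case, the lifted field solves a linear system with analytic coefficients. By faithful flatness of formal over convergent power series, this system has an analytic solution near each point $(t,0)$. We average these solutions over $K$ and compose finitely many flows.
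\end{proof}

\begin{remark}\label{R:linear}
A marking of $\phi$ determines a marking of $\psi$, since strata are invariant under dilations and under translations by $V^K$. If a marked graded diffeomorphism has a lift $F$ near the origin, then the maps $t^{-1}F(t\,\cdot)$ form a continuous family of lifts, so $dF_0$ is a linear lift. Consequently, a marked analytic germ which has a lift has an analytic one.
\end{remark}

We now complexify. Put $Z=V_\C/\!\!/K_\C$ and let $\cN\subset V_\C$ be the null cone, that is, the fiber over $0\in Z$. By \cite[Sec.~5]{S80}, every closed orbit in $V_\C$ contains a point with stabilizer $(K_v)_\C$ for some $v\in V$. Moreover, the strata $\Sigma$ of $V/K$ correspond bijectively to the Luna strata $\Sigma_\C$ of $Z$. Each $\Sigma_\C$ is smooth and irreducible, contains $\Sigma$ as a Zariski dense subset, and has the complexified slice representation. Luna's slice theorem \cite{Lu73} identifies the stack $[V_\C/K_\C]$, \'etale locally on $Z$, with the quotient stack of a slice representation.

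Suppose that the principal isotropy is trivial. Let $T\subset K$ be a maximal torus, and set
$$c=\dim V-\dim K,\qquad r=\dim T,\qquad e(V)=c+r+\dim V^T.$$
The number $e(V)$ is even. By the Hilbert--Mumford criterion, $\cN$ is a finite union of sets $K^0_\C\cdot V_+$, where $V_+$ is the sum of the weight spaces that are positive on a generic cocharacter. Since $V_+$ has dimension $\frac12(\dim V-\dim V^T)$ and is stable under a Borel subgroup, we get the standard estimate
\begin{equation}\label{E:null}
\operatorname{codim}\cN\geq e(V)/2.
\end{equation}
Let $Z^\circ\subset Z$ be the union of the Luna strata of codimension at most one, and let $V^\circ\subset V_\C$ be its preimage. Note that $c\geq2$ implies $e(V)\geq4$. Applying \eqref{E:null} to the slices gives
\begin{equation}\label{E:two}
\operatorname{codim}(V_\C\setminus V^\circ)\geq2.
\end{equation}

\begin{lemma}\label{L:small}
Let $(V,K)$ be mild, with $K^0$ non-abelian. Then $c\geq3$ and $e(V)\geq6$. If $e(V)=6$, then $[\mathfrak k,\mathfrak k]\cong\su(2)$, and either the index of this ideal differs from one or $V\cong\HH^2$ as an $\su(2)$-module.
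\end{lemma}

\begin{proof}
Let $m\geq1$ be the number of positive roots, so that $\dim V=2m+r+c$. We first show that $c\leq3$ forces $(m,c)=(1,3)$. Mildness excludes $c\leq1$. Let $c\in\{2,3\}$, and assume the claim for smaller values of $c$.

For $v\neq0$ the group $K_v^0$ is then a torus. Its dimension is at most $c-1$, because a torus of dimension $k$ acts faithfully only in dimension at least $2k$. Take for $v$ a non-zero real part of a highest weight vector. It is fixed by the kernel of the weight, and by the root subgroups $\SU(2)$ of the simple roots orthogonal to the weight. Hence $r\leq c$, and all highest weights are regular. By Weyl's formula, every $K^0$-irreducible summand of $V_\C$ has dimension at least $2^m$. As $\dim V\leq2m+6$, we get $m\leq3$. For $(m,c)\neq(1,3)$, counting dimensions leaves only the following representations of $K^0$:
\begin{itemize}
\item $m=1$: $\SO(3)$ on $\R^5$, and $\SO(3)\times\SO(2)$ on $\R^3\otimes\R^2$;
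\item $m=2$: $\SO(4)$ on $\R^4\oplus\R^4$, the isotropy representation of $\mathrm G_2/\SO(4)$, and $\SO(3)\times\SO(3)$ on $\R^3\otimes\R^3$;
\item $m=3$: $\SO(4)\times\SO(3)$ on $\R^4\otimes\R^3$.
\end{itemize}
All of them have non-trivial principal isotropy, which proves the claim.

A real representation of $\su(2)$, $\su(2)\oplus\su(2)$ or $\mathfrak{sp}(2)$ without zero weights has dimension divisible by four. If $e(V)\leq4$, then $c=3$, $r=1$, $V^T=0$ and $\dim V=6$, which is therefore impossible.

Suppose that $e(V)=6$ and $m\geq2$. Then $c=4$, $r=2$ and $V^T=0$. The algebras $\su(2)\oplus\su(2)$ and $\mathfrak{sp}(2)$ would give $\dim V=10$ and $14$, and every representation of $\mathfrak g_2$ has a zero weight. For $\su(3)$ we get $\C^3\oplus\C^3$, which has isotropy $\SU(2)$ in codimension one, or $S^2\C^3$, which has non-trivial principal isotropy. So $e(V)=6$ implies $m=1$ and $\dim V\leq8$. The non-trivial part of a real $\su(2)$-module of index one is $\R^3$ or $\HH^2$, and the former has non-trivial principal isotropy.
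\end{proof}

In codimension one, equivalences are easy to describe. Over a circular Luna stratum, the two identifications of the stabilizer with $\C^*$ form an \'etale double cover which extends the real one.

\begin{lemma}\label{L:codim1}
Let $(V,K)$ and $(W,L)$ be mild, with quotients identified by a graded diffeomorphism matching the circular strata. Every isomorphism between the double covers of the circular Luna strata is induced by an equivalence $[V^\circ/K_\C]\simeq[W^\circ/L_\C]$ over $Z^\circ$. This equivalence is unique up to a unique isomorphism. Uniqueness also holds in families, and holomorphically over open subsets of $Z^\circ$.
\end{lemma}

\begin{proof}
The two Luna stratifications agree, by Zariski density of the real strata. \'Etale locally on $Z^\circ$, both stacks are pulled back, along a local equation of the boundary, from the same one of the models
$$[\C/\Z_2]\to\C,\quad x\mapsto x^2,\qquad\qquad[\C^2/\C^*]\to\C,\quad(x,y)\mapsto xy.$$
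An automorphism over the base is locally of the form $x\mapsto\pm x$ in the first case. In the second it is $(x,y)\mapsto(ax,a^{-1}y)$, with $a$ a unit on the base, possibly followed by the exchange of $x$ and $y$. Only this exchange acts on the double cover. The other automorphisms are isomorphic to the identity, and uniquely so because the stabilizers are generically trivial. Hence the local equivalences inducing the given isomorphism glue.
\end{proof}

\begin{proposition}\label{P:unique}
Two lifts of a marked diffeomorphism between orbit spaces of mild groupoids are uniquely isomorphic. In particular, a marked diffeomorphism which lifts near every point has a global lift.
\end{proposition}

\begin{proof}
Over the open strata, a bibundle is the fiber product of the two manifolds of objects. By density, there is at most one isomorphism between two lifts. Existence is therefore a local question. Once it is settled, local lifts glue, since the cocycle condition follows from uniqueness.

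Let $F$ be a $\sigma$-equivariant germ at the origin of a chart $(V,K)$ which lifts the identity with its trivial marking. It suffices to write $F(v)=k(v)v$ for a smooth germ $k:V\to K$. Indeed, the naturality relation $k(gv)g=\sigma(g)k(v)$ then holds at principal points, hence everywhere.

By Remark \ref{R:linear} and Lemma \ref{L:codim1}, we have $dF_0(v)=k_0(v)v$ for a regular map $k_0:V^\circ\to K_\C$. This map extends to $V_\C$ by \eqref{E:two} and is invariant under dilations, so it is constant. Evaluating at a real principal point shows that it lies in $K$. We may thus assume that $dF_0=\mathrm{id}$. The isotopy $F_t=t^{-1}F(t\,\cdot)$ from the identity to $F$ is generated by vector fields $\eta_t$ which annihilate the generators $p_1,\dots,p_j$ of $\R[V]^K$.

The action of $K_\C$ is locally free outside a subset of codimension at least two, by \eqref{E:two} and the models above. A polynomial vector field annihilating the $p_i$ is thus of the form $v\mapsto a(v)v$, where $a$ takes values in $\mathfrak k_\C$ and is regular in codimension one, hence polynomial. In other words,
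$$\R[V]\otimes\mathfrak k\longrightarrow\R[V]\otimes V\xrightarrow{\ (dp_i)\ }\R[V]^j$$
is exact. Smooth germs are flat over analytic germs \cite[Ch.~VI]{Ma}, and hence over polynomials. Using a partition of unity in $t$, we get $\eta_t(v)=a(t,v)v$ with $a$ smooth near $[0,1]\times\{0\}$. Solve $\dot k_t(v)=a(t,F_t(v))k_t(v)$ in $K$, starting from the identity at $t=0$. Then $F_t(v)=k_t(v)v$, as both sides satisfy the same linear equation.
\end{proof}

We conclude the section by defining signs. Let $x$ be a Hopf point with stratum $\Sigma$ and chart $(V^K\oplus\HH^2,K)$. Then $K\subset\Sp(1)\cdot\Sp(2)$, and $\Gamma=K/\Sp(1)$ is a subgroup of $\SO(5)$ acting on $S^4=S^7/\Sp(1)$. Off $\Sigma$, the chart is equivalent to
$$\Gamma\ltimes(V^K\times\R_{>0}\times S^4).$$
Since $\Gamma^0$ is a torus, there are no Hopf points in this punctured chart. Its classifying space is, up to homotopy, an $S^7$-bundle over $BK$. Its fourth homotopy group is therefore
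$$\pi_4(S^4)\cong\pi_3(K)\cong\pi_3(\Sp(1))\cong\Z.$$
This group has a canonical generator, because all automorphisms of $\Sp(1)$ are inner.

Suppose that $\phi(x)$ is a Hopf point too, and that $\phi$ lifts over the complement of $\Sigma$ in a neighborhood of $x$. The lift sends the canonical generator to $\pm$ the canonical generator, and this is the \textbf{sign} of $\phi$ at $x$. By Proposition \ref{P:unique} it depends only on the marked diffeomorphism. It is locally constant along $\Sigma$ and multiplicative under composition. It equals $+1$ if $\phi$ lifts near $x$, since it is then computed by an isomorphism of isotropy groups. When $\Gamma$ is finite, the generator orients $S^4/\Gamma$ and so co-orients $\Sigma$, and the sign compares co-orientations.

\section{Graded diffeomorphisms}\label{S:3}

This section is devoted to the inductive step in the proof of Theorem (A).

\begin{proposition}\label{P:key}
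Let $(V,K)$ and $(W,L)$ be mild representations with $V^K=0$ and $W^L=0$. Let $\psi:V/K\to W/L$ be a marked graded diffeomorphism which lifts near every point other than the origin. Then either $\psi$ has a linear lift, or both origins are Hopf points and the sign of $\psi$ is $-1$.
\end{proposition}

For $c\leq1$ this is clear, both markings of $\C/S^1$ being induced by linear maps. We assume that $c\geq2$, and use $\psi$ to identify the two real quotients with $X$ and the two complex quotients with $Z$.

At a point $x\neq0$ of $X$, the map $\psi$ is analytic in slice charts, by Luna's theorem. So it has an analytic lift by Remark \ref{R:linear}. Expressing this lift and its inverse through equivariant polynomial maps, we can complexify them. We obtain a holomorphic equivalence $Q_x$ between $[V_\C/K_\C]$ and $[W_\C/L_\C]$ over a neighborhood $O_x$ of $x$ in $Z$. We take $O_x$ to be a ball in the quotient of the slice. Then each Luna stratum of the slice meets $O_x$ in a connected set containing real points.

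\begin{lemma}\label{L:marking}
The marking of $\psi$ extends to an isomorphism between the double covers of the circular Luna strata.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a circular stratum, with isotropy $S\subset K$. Put $U=V^S$ and $\overline K=N_K(S)/S$. A compact Lie group which strictly contains $S$ contains an element of $N_K(S)\setminus S$. Hence the points of $U_\C$ with closed orbit and stabilizer $S_\C$ form exactly the principal set $U'$ of $\overline K_\C$, and $U'\to\Sigma_\C$ is a principal $\overline K_\C$-bundle. The double cover of $\Sigma_\C$ is associated with the action of $\overline K$ on the orientations of $S$.

Suppose that $c=2$, so that $\Sigma_\C\cong\C^*$. By Lemma \ref{L:small}, $K^0$ is a torus. Either $V=\C\oplus\R$ and $K$ is isomorphic to $S^1\times\Z_2$ or $\OO(2)$, or else $V=\C^2$ and $N_K(S)=K^0$ is a two-torus. So the cover is connected exactly when $K\cong\OO(2)$. By the definition of a marked diffeomorphism, the covers coming from $V$ and $W$ are isomorphic, and one of the two isomorphisms extends the marking.

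Now let $c\geq3$. Let $\Delta\to U'$ be the pullback of the double cover of $\Sigma_\C$ formed by the fiberwise isomorphisms between the two covers. It is obtained by adjoining the square root of a square-free polynomial $p$ on $U_\C$. If $p$ is not constant, its zero set is a $\overline K_\C$-invariant hypersurface disjoint from $U'$. By \eqref{E:two} for $(U,\overline K)$, this hypersurface dominates a Luna stratum of codimension one. It contains the closed orbits over that stratum, and hence a real point $v$. Here $v\neq0$, because $\dim U/\overline K\geq2$. But $Q_{[v]}$ gives a section of $\Delta$ near $v$, which is impossible at a zero of $p$.

Thus $\Delta$ is trivial. Near each $v\in U\setminus\{0\}$, the section given by $Q_{[v]}$ is one of the two global sections, and it agrees with the marking at real points. Since $U\setminus\{0\}$ is connected, a single global section extends the marking. It is $\overline K_\C$-invariant by Zariski density, so it descends to $\Sigma_\C$.
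\end{proof}

Let $P$ be the bibundle of the equivalence given by Lemmas \ref{L:marking} and \ref{L:codim1}. It is a smooth variety with an action of $K_\C\times L_\C$, a principal $L_\C$-bundle projection onto $V^\circ$, and a principal $K_\C$-bundle projection $q:P\to W^\circ$. By uniqueness, dilations and complex conjugation act on $P$, and $P$ agrees with the bibundle of $Q_x$ over $O_x\cap Z^\circ$. The set $P_\R$ of pairs of real principal points with the same image in $X$ is Zariski dense in $P$. Indeed, it is totally real of full dimension, and it meets every component because $K\times L$ meets every component of its complexification.

Write $\PP=\PP(V_\C)$ and $\PP^\circ=V^\circ/\C^*$. By \eqref{E:two}, the variety $\PP^\circ$ is simply connected, has Picard group $\Z$, and has only constant regular functions. Each representation $U$ of $L$ defines a vector bundle associated with the principal bundle $P/\C^*\to\PP^\circ$. We denote its reflexive extension to $\PP$ by $\cE_U$. Sections of $\cE_U(d)$ are $L_\C$-equivariant maps on $P$ that are homogeneous of degree $d$. Put $L'=[L^0,L^0]$.

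\begin{lemma}\label{L:semistable}
Every $\cE_U$ is slope semistable of degree zero. The bundle $P/(L'_\C\times\C^*)\to\PP^\circ$ is trivial.
\end{lemma}

\begin{proof}
Let $f$ be a regular function on $P$, homogeneous of negative degree, and let $\overline f$ be the conjugate regular function. The average of $f\overline f$ over $K\times L$ descends to $V^\circ$ and extends to a polynomial of negative degree, so it vanishes. On $P_\R$ it is the average of $|f|^2$. Hence $f=0$.

A subsheaf of $\cE_U$ of rank $k$ and degree $d$ gives a non-zero section of $\cE_{\Lambda^kU}(-d)$, so $d\leq0$. Applying this to $U$ and to $U^*$ proves the first assertion. As $\PP^\circ$ is simply connected, a component of $P/\C^*$ is a principal $L^0_\C$-bundle. By the same argument, the line bundles associated with the characters of $L^0_\C$ have degree zero, and so are trivial. This proves the second assertion.
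\end{proof}

The two projections of $P$ give exact sequences of vector bundles on $\PP^\circ$,
\begin{equation}\label{E:seq}
\begin{gathered}
0\to\cE_{\mathfrak l}\to\mathcal T\to V_\C\otimes\cO(1)\to0,\\
0\to\mathfrak k_\C\otimes\cO\to\mathcal T\to\cE_W(1)\to0,
\end{gathered}
\end{equation}
where $\mathcal T=TP/(L_\C\times\C^*)$. Comparing degrees, we find that
\begin{equation}\label{E:dim}
\dim V=\dim W.
\end{equation}
We extend $\mathcal T$ reflexively, so that \eqref{E:seq} become complexes on $\PP$.

\begin{lemma}\label{L:exact}
On $\PP\setminus\PP(\cN)$, the complexes \eqref{E:seq} are exact sequences of vector bundles.
\end{lemma}

\begin{proof}
Consider the corresponding $K_\C$-equivariant reflexive sheaves on $V_\C$. Let $B$ be the closed invariant subvariety where one of them is not locally free, or one of the complexes is not exact. It contains no real point $v\neq0$, because $Q_{[v]}$ extends the bibundle $P$ holomorphically across $v$.

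Let $\xi$ be a homogeneous invariant polynomial vector field on $V$. By Schwarz's theorem, the vector field that it induces on $X$ lifts to an invariant vector field $\xi'$ on $W$. Passing to a Taylor component, we can take $\xi'$ polynomial. By Lemma \ref{L:codim1} over the dual numbers, $(\xi,\xi')$ defines an invariant vector field on $P$. Its Lie derivative acts on the two complexes by derivations covering $\xi$. Hence the Fitting ideals of their terms and of their homology sheaves are stable under $\xi$, and $B$ is invariant under the local complex flow of $\xi$.

If $B\not\subset\cN$, then $B$ contains a point $u\neq0$ with closed orbit and with stabilizer $R=(K_v)_\C$ for some $v\in V$. Equivariant maps on a closed orbit extend to $V_\C$, so the values at $u$ of the fields $\xi$ span $V_\C^R$. Thus $B$ contains a neighborhood of $u$ in $V_\C^R$, and hence all of $V_\C^R$. This space contains non-zero real points, a contradiction.
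\end{proof}

\begin{lemma}\label{L:section}
Let $L_1$ be $\{1\}$ or $L'$, and suppose that $P/((L_1)_\C\times\C^*)\to\PP^\circ$ is trivial. Then $P/(L_1)_\C\to V^\circ$ has a section $s$ which commutes with dilations, takes real principal points into the image of $P_\R$, and satisfies $s(kv)=(k,\sigma(k))s(v)$ for a homomorphism $\sigma:K\to L/L_1$. If $L_1=\{1\}$, then $\psi$ has a linear lift.
\end{lemma}

\begin{proof}
Two sections commuting with dilations differ by a regular map $\PP^\circ\to(L/L_1)_\C$, that is, by a constant. Choose $s$ passing through the image of one point of $P_\R$. Then $s$ commutes with conjugation. Over a real principal point, the fixed points of conjugation form a single orbit of $L/L_1$, which lies in the image of $P_\R$. Comparing $s$ with its translates by $K$ gives $\sigma$.

Let $L_1=\{1\}$. The map $F=q\circ s$ extends to $V_\C$ and is homogeneous of degree one, so it is linear. It is also real and $\sigma$-equivariant, and $(F,\sigma)$ represents the equivalence $P$. Since $F$ covers $\psi$, it is injective, and so it is bijective by \eqref{E:dim}. The subgroup $FKF^{-1}=\sigma(K)$ of $L$ has the same orbits as $L$. It equals $L$ because the principal isotropy is trivial.
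\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
The hypotheses are symmetric in $V$ and $W$. If $L^0$ is abelian, Lemmas \ref{L:semistable} and \ref{L:section} give a linear lift. We may therefore assume that both $K^0$ and $L^0$ are non-abelian, so that $e(V),e(W)\geq6$.

Let $h$ be the hyperplane class. By \cite[Thm.~2]{Si}, a slope semistable reflexive sheaf on an $n$-dimensional projective manifold with $\ch_1\cdot h^{n-1}=\ch_2\cdot h^{n-2}=0$ is an iterated extension of stable vector bundles with vanishing Chern classes. Such bundles are unitary flat, so on $\PP$ the sheaf is trivial. If $\cE_W$ is trivial, then $P/\C^*$ is the reduction of a trivial bundle given by a regular map from $\PP^\circ$ to the affine variety $\GL(W_\C)/L_\C$. This map is constant, and Lemma \ref{L:section} applies. Hence $\psi$ has a linear lift as soon as $\ch_2(\cE_W)=0$.

On a linear subspace $\Pi\subset\PP$ disjoint from $\PP(\cN)$, Lemma \ref{L:exact} gives
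$$\ch(\cE_{\mathfrak l})+(\dim V)\,e^h=\dim K+\ch(\cE_W)\,e^h.$$
The bundles $\cE_{\mathfrak l}$ and $\cE_W$ are self-dual, so their odd Chern characters vanish. By \eqref{E:dim}, the terms of degrees two and three read
\begin{equation}\label{E:chern}
\ch_2(\cE_W)=\ch_2(\cE_{\mathfrak l}),\qquad h\cdot\ch_2(\cE_W)=0.
\end{equation}
If $e(V)\geq8$, then \eqref{E:null} allows $\dim\Pi=3$, and the second identity gives $\ch_2(\cE_W)=0$. By symmetry, we are left with $e(V)=e(W)=6$, and we can take $\dim\Pi=2$. By Lemmas \ref{L:small} and \ref{L:semistable}, the structure group of $P/\C^*$ reduces to the simple group $L'_\C$. Therefore $\ch_2(\cE_W)=\iota\ch_2(\cE_{\mathfrak l})$, where $\iota$ is the index of $L'$ on $W$. If $\iota\neq1$, the first identity in \eqref{E:chern} gives $\ch_2(\cE_W)=0$. By Lemma \ref{L:small} and symmetry, the only remaining case is that both origins are Hopf points.

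In that case write $V=W=\HH^2$, $\Gamma=K/\Sp(1)$ and $\Gamma'=L/\Sp(1)$. The invariants of $\Sp(1)$ are generated by the components of the quadratic Hopf map $\eta:\HH^2\to\R^{1,5}$, whose image is the forward light cone $C$. Take $s$ and $\sigma$ as in Lemma \ref{L:section}, with $L_1=L'$. The homomorphism $\sigma$ is trivial on $\Sp(1)$, because the identity component of $\Gamma'$ is a torus. Hence $\eta\circ q\circ s$ is quadratic and $\Sp(1)$-invariant, and it equals $\Lambda\circ\eta$ for a real linear map $\Lambda$. This map sends $C$ into $C$ and induces $\psi:C/\Gamma\to C/\Gamma'$.

It follows that $\Lambda$ pulls the Lorentz form back to a multiple of itself. The multiple is non-zero, since otherwise the image of $\Lambda$ would lie in a null line. So $\Lambda\in\R_{>0}\cdot\OO^+(1,5)$. As in Lemma \ref{L:section}, we get $\Lambda\Gamma\Lambda^{-1}=\Gamma'$. Since $(\Lambda,\sigma)$ represents $P$, it lifts the marked diffeomorphism $\psi$ away from the origin. The sign of $\psi$ is thus the degree of $\Lambda$ on the sphere $S^4$ of null rays, which is the sign of $\det\Lambda$. If it is positive, then $\Lambda$ lies in the identity component, so it is induced by an element of the centralizer $\GL_2(\HH)$ of $\Sp(1)$. This element conjugates $K$ to $L$ and is a linear lift of $\psi$.
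\end{proof}

\section{Lifting diffeomorphisms}\label{S:4}

We can now prove the main theorem, and then turn to its consequences.

\begin{proof}[Proof of Theorem (A)]
We prove the following statements by induction on the codimension of $x\in X$.
\begin{enumerate}
\item[(i)] If $x$ is a Hopf point, then so is $\phi(x)$, and the sign of $\phi$ at $x$ is defined.
\item[(ii)] If the sign is $+1$ at all Hopf points of a neighborhood of $x$, then $\phi$ lifts near $x$.
\end{enumerate}
Let $\Sigma$ be the stratum of $x$. Points near $x$ and outside $\Sigma$ have smaller codimension, and under the hypothesis of (i) none of them is a Hopf point. In both cases, therefore, the inductive hypothesis and Proposition \ref{P:unique} give a lift over the complement of $\Sigma$ in a neighborhood of $x$.

By Lemma \ref{L:graded}, we may assume that $\phi=A\times\psi$ in charts. A lift of $A\times\psi$ near a point $(0,y)$ has the form $(u,z)\mapsto(Au,F(u,z))$, and $F(0,\cdot)$ lifts $\psi$ near $y$. Using dilations, we see that $\psi$ lifts near every $y\neq0$. By Proposition \ref{P:key}, either $\phi$ lifts near $x$, or $x$ and $\phi(x)$ are Hopf points and the sign is $-1$. This proves (i) and (ii).

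A map that lifts has only positive signs. The remaining assertions follow from Proposition \ref{P:unique}.
\end{proof}

The following consequence extends the lifting of isotopies in \cite{MHV} to all components of the diffeomorphism group, for mild groupoids.

\begin{corollary}
The isomorphism classes of Morita self-equivalences of a mild groupoid form the group of marked diffeomorphisms of $X$ with positive signs. If there are no circular strata and there are $k<\infty$ Hopf strata, this is a subgroup of index at most $2^k$ in $\mathrm{Diff}(X)$. In that case, at most $2^k$ Morita classes of mild groupoids without circular strata have an orbit space diffeomorphic to $X$.
\end{corollary}

\begin{proof}
This follows from Theorem (A) and the multiplicativity of signs.
\end{proof}

\begin{proof}[Proof of Theorem (B)]
Suppose that the principal isotropy of $K$ is trivial and that (2) fails. Over a stratum of codimension one, the isotropy group acts simply transitively on a sphere, so it is $\Z_2$, $S^1$ or $\Sp(1)$. The last is excluded by assumption. The first does not occur for a connected group acting on a simply connected manifold \cite[Thm.~IV.3.12]{Br}. Thus $(V,K)$ is mild, has a circular stratum $\Sigma$, and has no Hopf points.

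Mark the identity of $V/K$ by the deck transformation over $\Sigma$, and trivially elsewhere. By Theorem (A) and Remark \ref{R:linear}, this marked diffeomorphism has a linear lift $F$. The map $F$ preserves each orbit, so it is orthogonal. It does not lie in $K$, since elements of $K$ induce the trivial marking. The closed group generated by $K$ and $F$ is strictly larger than $K$ and has the same orbits. Its principal isotropy is therefore non-trivial.

Finally, suppose that (2) holds. Let $\zeta$ be the standard coroot in the complexified Lie algebra of $\Sp(1)$. The trace of $\zeta^2$ is $8$ on $\mathfrak k_v$, and it is $4$ or $8$ on the slice. Since $V$ is the sum of $\mathfrak k/\mathfrak k_v$ and the slice, we get $\tr_V\zeta^2\leq\tr_{\mathfrak k}\zeta^2$. As $\zeta\in i[\mathfrak k,\mathfrak k]$, some simple ideal has index at most one.
\end{proof}

\begin{proof}[Proof of Theorem (C)]
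A faithful representation whose orbit space has no boundary is reduced and has trivial principal isotropy \cite[Prop.~1.1 and Sec.~1.2]{GL}. It is therefore mild, without circular strata. An isometry between orbit spaces without boundary is a diffeomorphism \cite{AR}. If it preserves the origins, it commutes with dilations, and so it is graded. Theorem (A) and Remark \ref{R:linear} show that it has a linear lift exactly when its signs are positive. Such a lift preserves the distance to the origin, so it is an isometry.

For the example, let $V$ be the space of complex $3\times3$ matrices. Let $K=\SU(3)\times\UU(1)$ and $L=\UU(3)$ act by
$$(g,s)\cdot x=g\,x\diag(1,1,s),\qquad u\cdot x=u\,x\diag(\det u^{-1},\det u^{-1},1).$$
Both actions are faithful and extend left multiplication by $\SU(3)$. The invariants $M=x^*x$ and $b=\det x$ identify
$$V/\SU(3)=\{(M,b):M\geq0,\ |b|^2=\det M\}.$$
We claim that $\tau(M,b)=(M,\overline b)$ is an isometry. Where $b\neq0$, use $M$ and $\vartheta=\arg b$ as coordinates. For Hermitian $S$, the gradient of $\tr(SM)$ is $2xS$, and the derivative of $\log b$ along it is the real number $2\tr S$. So $d\vartheta$ is orthogonal to the differentials of the entries of $M$. The remaining inner products between these differentials are invariant under left multiplication by $\UU(3)$, and so depend only on $M$. Hence $\tau$ preserves the Riemannian metric on the principal stratum, and the claim follows by completion.

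Put $D_s=\diag(1,1,s)$. The circles $K/\SU(3)$ and $L/\SU(3)$ act on $V/\SU(3)$ by
$$(M,b)\mapsto(D_s^*MD_s,\,sb)\qquad\text{and}\qquad(M,b)\mapsto(D_s^*MD_s,\,s^{-1}b),$$
where $s=\det u$ in the second case. The map $\tau$ intertwines these actions, so $V/K$ and $V/L$ are isometric.

Let $x_1,x_2,x_3$ be the columns of $x$. If $x$ has non-trivial $K$-isotropy, then $x_3=0$, or $x$ has rank at most one, or $x_1$ and $x_2$ are linearly dependent and orthogonal to $x_3$. Each of these three sets has four-dimensional image in the nine-dimensional space $V/K$. So there is no boundary, and both representations are reduced.

If they were orbit equivalent, then $K$ and a conjugate of $L$ would generate a closed group with the same orbits. Its principal isotropy would be trivial, so it would coincide with both of them. This is impossible, since the center of $L$ is connected and that of $K$ is not.
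\end{proof}

\begin{remark}
Between mild groupoids, a stacky normally transverse morphism in the sense of \cite{MHV} which induces a diffeomorphism is a Morita map. Indeed, it is bijective on normal spaces, hence on isotropy groups by the last argument in Lemma \ref{L:section}, and \cite[Thm.~4.3.1]{dH} applies. So Theorem (A) says exactly when the suggestion of \cite{MHV} holds for mild stacks.

The simplest failure is the antipodal map of the cone $\HH^2/\Sp(1)$ over $S^4$, a real form of one of the examples in \cite{S14}. Its mapping torus is locally an orbit space, but it is not the orbit space of any proper Lie groupoid. Otherwise the normal representations, made faithful, would be mild. By Theorem (A) the singular circle would consist of Hopf points, and it would be co-orientable.
\end{remark}

\begin{remark}\label{R:sharp}
The conditions along the boundary cannot be dropped. The groups $S^1\times\Z_2$ and $\OO(2)$ act on $\C\oplus\R^n$ with the same orbits, the non-identity component acting by $-1$ on $\R^n$. The two groupoids are mild and not Morita equivalent. They are distinguished by the isotropy in codimension two when $n=1$, and by the double covers when $n\geq2$.

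Next, let $\Sp(1)\times\Z_3$ act on $\HH\oplus\C^n$ by
$$(g,\omega)\cdot(z,u)=(gz,\omega u)\qquad\text{or}\qquad(g,\omega)\cdot(z,u)=(gz\omega^{-1},\omega u).$$
These actions have the same orbits, trivial principal isotropy, and isomorphic isotropy groups at every point. They have neither circular strata nor Hopf points. They are not equivalent, because the central subgroup $\Z_3$ has non-zero fixed vectors only for the first. Thus, once isotropy $\Sp(1)$ is allowed along the boundary, obstructions appear in arbitrarily high codimension.
\end{remark}

\end{document}
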